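# Common adapted bases for families of valuations, and piecewise linear Jordan–Hölder bijections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Grigoriev proved that two well-ordered injective valuations have a common adapted basis, and that their value semigroups are related by a canonical subadditive bijection. We extend this theorem to any finite number of valuations, only one of which need be well-ordered: a common adapted basis exists exactly when the bijections exist and satisfy the cocycle identity. We then construct common adapted bases for valuations compatible with a Frobenius splitting, and for the log canonical places of a log Calabi–Yau pair. The latter result removes the ampleness and affineness hypotheses from two theorems of Blum and Liu. In both settings the bijections are homogeneous. For lexicographic valuations of full rank they are almost everywhere piecewise linear, with unimodular pieces.

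## 1. Introduction

Let $V$ be a vector space over a field $k$. A *valuation* is a map $\nu$ from $V\setminus 0$ to a totally ordered set such that $\nu(cv)=\nu(v)$ for $c\in k^\times$ and $\nu(u+v)\le\max(\nu(u),\nu(v))$. We put $\nu(0)=-\infty$.

- $\nu$ is *well-ordered* if its image is well-ordered.
- $\nu$ has *one-dimensional leaves* if, for nonzero $u,v$ with $\nu(u)=\nu(v)$, there is $c\in k$ with $\nu(u-cv)<\nu(u)$.
- A basis is *adapted* to $\nu$ if $\nu(\sum c_\theta\theta)=\max\{\nu(\theta):c_\theta\neq0\}$. Equivalently, every sublevel space $\{\nu\le a\}$ is spanned by part of the basis.

If $\nu$ has one-dimensional leaves, a basis is adapted exactly when $\nu$ is injective on it. Valuations admitting such a basis are called *injective* in [BG]. For two valuations put
$$K_{\mu\nu}(a)=\min\{\mu(v):\nu(v)=a\}$$
whenever the minimum exists.

### Known results

Berenstein and Grigoriev [BG, Theorems 1.7–1.9] proved that two well-ordered injective valuations $\nu,\mu$ have a common adapted basis, and that $K_{\mu\nu}$ and $K_{\nu\mu}$ are inverse bijections. These are the *Jordan–Hölder (JH) bijections*. For multiplicative valuations on an algebra they satisfy $K(a+b)\le K(a)+K(b)$.

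For more than two valuations, the best results known to me are these.

- In finite dimension, Tits's extension theorem for isometries into buildings [AB, Theorem 5.73] characterizes the families of complete flags with a common basis.
- Blum and Liu [BL, Theorems 1.1 and 1.2] consider a projective log canonical Calabi–Yau pair $(X,B)$ in characteristic zero. They construct a basis of $H^0(X,L)$ adapted to all log canonical places when $L$ is **ample**. They do the same for $\mathcal O(X\setminus B)$ when $B$ is reduced and supports an effective **ample** divisor. Earlier cases are in [Ma, CMMM].
- Fei [Fe] treats upper Laurent phenomenon algebras, using the Cartier operator. He constructs a basis adapted to the Gauss valuations of all seeds, and proves that the Newton polytopes of its elements depend homogeneously on their extreme exponents.

Piecewise linear maps between Newton–Okounkov bodies are known for adjacent prime cones of a tropical variety [EH] and for cluster seeds (see [BCMN]).

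### New results

**Theorem A.** *Let $(\nu_i)_{i\in I}$ be valuations on $V$ with one-dimensional leaves. Assume that $I$ is finite and some $\nu_i$ is well-ordered, or that $I$ is arbitrary and some $\nu_i$ has finite-dimensional sublevel spaces. The following are equivalent.*

*(a) Some basis of $V$ is adapted to all the $\nu_i$.*

*(b) Every subfamily with at most three members has a common adapted basis.*

*(c) The maps $K_{ji}=K_{\nu_j\nu_i}$ are everywhere defined, and $K_{lj}K_{ji}=K_{li}$ for all $i,j,l$.*

For two well-ordered valuations these conditions always hold, which is the theorem of [BG]. Section 2 shows that neither the well-ordering hypothesis nor the finiteness hypothesis can be dropped.

Next let $F$ be a commutative $k$-algebra, with subspaces $V_m$ $(m\ge1)$ such that $V_lV_m\subset V_{l+m}$. The main cases are $V_m=A$ for an algebra $A$, and $V_m=H^0(X,mD)$. Valuations on $F$ take values in ordered abelian groups and satisfy $\nu(fg)=\nu(f)+\nu(g)$.

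A family of valuations is *proper* on $V$ if $V$ has at most countable dimension and, for some finite subfamily, all the spaces $V\cap\bigcap_i\{\nu_i\le a_i\}$ are finite-dimensional. Every family is proper on a finite-dimensional space. We consider two settings.

**(I) Frobenius splitting.** The field $k$ has characteristic $p>0$. The map $\varphi:F\to F$ is additive, with
$$\varphi(1)=1,\qquad \varphi(f^ph)=f\varphi(h),\qquad \varphi(V_{pm})\subset V_m .$$
The family $\mathcal N$ consists of valuations satisfying $p\,\nu(\varphi(h))\le\nu(h)$ for all $h$. It is either proper on $V_1$, or finite with every member well-ordered on $V_1$.

**(II) Log Calabi–Yau pairs.** The field $k$ is algebraically closed of characteristic zero. The pair $(X,B)$ is projective and log canonical of dimension $n$, with $B$ an effective $\mathbb Q$-divisor and $K_X+B\sim_{\mathbb Q}0$. Let $\mathcal E$ be a set of prime divisors over $X$ of log discrepancy at most $1$. We require that it contain every prime divisor of $X$ that is not a component of $\lfloor B\rfloor$. Choose integers $d_G$ $(G\in\mathcal E)$, zero for all but finitely many divisors of $X$. Put $F=k(X)$ and
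$$V_m=\{f\in F:\operatorname{ord}_Gf\ge -md_G\text{ for all }G\in\mathcal E\}.$$
An *lc place* is a prime divisor over $X$ of log discrepancy $0$. The family $\mathcal N$ consists of $-\operatorname{ord}_G$ for all lc places $G$, together with all *monomial lc valuations*, which we now define.

Take regular parameters $z_1,\dots,z_n$ at a smooth closed point of a birational model of $X$. Take a total group order on $\mathbb Z^n$ in which the unit vectors are positive. The smallest exponent in the power series expansion defines a map $v$, which extends to $F^\times$. For primitive $w\in\mathbb Z^n_{>0}$, the smallest $w$-weight defines the order of vanishing $v_w$ along a prime divisor over $X$. If all these divisors are lc places, we call $-v$ a monomial lc valuation. It has one-dimensional leaves. Examples arise at any point of a log resolution where $n$ lc places meet.

**Theorem B.** *In settings (I) and (II), the space $V_1$ has a basis adapted to every member of $\mathcal N$. In (II) this basis is also adapted to $-v$ for every real valuation $v$ of log discrepancy zero.*

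*If $\nu,\mu\in\mathcal N$ have one-dimensional leaves, and $K_m$ denotes $K_{\mu\nu}$ computed on $V_m$, then*
$$K_m(ma)=mK_1(a)\qquad\text{for all }a\in\nu(V_1\setminus0),\ m\ge 1 .$$

In (II) one may take $V_1=H^0(X,D)$ for **any** Weil divisor $D$. One may also take $V_1=\mathcal O(X\setminus\lfloor B\rfloor)$, whether or not this open set is affine. Thus Theorem B contains [BL, Theorems 1.1 and 1.2]. Its proof does not use the minimal model program.

Setting (I) gives the corresponding statement for any Weil divisor on a Frobenius split normal projective variety. Together the two settings cover arbitrary intersections of Laurent polynomial rings with a common logarithmic volume form (Example 8).

The next theorem strengthens subadditivity to piecewise linearity, with no finite generation hypothesis.

**Theorem C.** *Let $\Gamma,\Gamma'\subset\mathbb Z^n$ be submonoids that generate $\mathbb Z^n$ as groups. Let $K:\Gamma\to\Gamma'$ be a bijection with*
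$$K(a+b)\le_{\rm lex}K(a)+K(b),\qquad K(ma)=mK(a)\quad(m\ge1).$$
*Extend $K$ homogeneously to a bijection $\mathbb Q_{>0}\Gamma\to\mathbb Q_{>0}\Gamma'$.*

1. *Up to a set of measure zero, the real cone spanned by $\Gamma$ is a countable disjoint union of open rational polyhedral cones, on each of which $K$ is given by a matrix in $GL_n(\mathbb Z)$.*
2. *Let $\tau$ be a relatively open rational polyhedral cone whose rational points lie in $\mathbb Q_{>0}\Gamma$. Suppose $|K(a)|\le c|a|$ on $\tau$ for some constant $c$. Then $\tau$ has a finite partition into relatively open rational polyhedral cones on which $K$ is linear. On the $n$-dimensional pieces the matrices lie in $GL_n(\mathbb Z)$.*

By Theorem B, this applies when $V_m=A$ is a unital algebra and $\nu,\mu\in\mathcal N$ have one-dimensional leaves, with values on $A$ generating the lexicographically ordered group $\mathbb Z^n$. The graded version is as follows.

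**Corollary D.** *Let $(X,B)$ be as in (II), and let $D$ be a big Cartier divisor. For a lexicographic monomial lc valuation $\nu$ at a point of a log resolution where $n$ lc places meet, let*
$$\Delta_\nu=\overline{\{\nu(f)/m:\ m\ge1,\ 0\ne f\in H^0(X,mD)\}}$$
*be the Newton–Okounkov body. The JH bijections induce almost everywhere defined bijections $\Delta_\nu\to\Delta_\mu$ satisfying the cocycle identity. They are piecewise given by elements of $GL_n(\mathbb Z)\ltimes\mathbb Z^n$, with finitely many pieces on each rational polytope in the interior of $\Delta_\nu$. If one of these bodies is a rational polytope, then all of them are.*

Theorem A is new in infinite dimension. To my knowledge, Theorem B and the piecewise linearity statements are new outside the special cases listed above. I do not treat the degenerations over $k((t))$ in [BL, Theorem 1.3], or the questions on quantum Schubert cells in [BG].

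## 2. Proof of Theorem A

Clearly (a) implies (b).

Suppose a basis is adapted to $\nu_i$ and $\nu_j$, and let $\theta$ belong to it. Every $v$ with $\nu_i(v)=\nu_i(\theta)$ involves $\theta$, so $\nu_j(v)\ge\nu_j(\theta)$. Hence, as observed in [BG],
$$K_{ji}(\nu_i(\theta))=\nu_j(\theta).\tag{1}$$
This shows that (b) implies (c).

Assume (c). Since $K_{ii}$ is the identity, the $K_{ji}$ are bijections. Use them to identify all the value sets with one set $S$, which then carries total orders $<_i$. The definition of $K_{ji}$ gives
$$\nu_i(v)\le_j\nu_j(v)\qquad(v\neq0).\tag{2}$$
Also, for all $s,i,j$ there is a vector $v$ with $\nu_i(v)=\nu_j(v)=s$.

Let $\nu_0$ be the distinguished valuation in the hypothesis. In both cases $<_0$ is a well-order. By recursion along $<_0$, we construct vectors $e_s$ with $\nu_i(e_s)=s$ for all $i$.

Suppose $e_c$ has been constructed for all $c<_0s$. By well-ordering and one-dimensionality of leaves, these vectors form a basis of $W=\{\nu_0<_0s\}$. Fix $x$ with $\nu_0(x)=s$. For each $j$ choose $x_j$ with $\nu_0(x_j)=\nu_j(x_j)=s$, scaled so that
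$$x_j=x+\sum_{c<_0s}\alpha^j_ce_c .$$

We claim that $\alpha_c^j=\alpha_c^l$ whenever $c>_js$ and $c>_ls$. With all sums restricted to $c<_0s$, consider
$$y=x_l+\sum_{c>_js}(\alpha^j_c-\alpha^l_c)e_c=x_j-\sum_{c<_js}(\alpha^j_c-\alpha^l_c)e_c .$$
The second expression gives $\nu_j(y)=s$. If the claim fails, the first sum has a nonzero term with $c>_ls$. Then $\nu_l(y)$ is the $<_l$-largest index occurring in that sum. In particular $\nu_l(y)>_js=\nu_j(y)$, contradicting (2).

Now put $\alpha_c=\alpha_c^j$ if $c>_js$ for some $j$, and $\alpha_c=0$ otherwise. This is well defined by the claim. Only finitely many $\alpha_c$ are nonzero, because $I$ is finite or $W$ is finite-dimensional. Set
$$e_s=x+\sum\alpha_ce_c .$$
For each $j$, the difference $e_s-x_j$ involves only vectors $e_c$ with $c<_js$. Thus $\nu_j(e_s)=s$.

The resulting vectors span $V$ by well-ordering, and every $\nu_i$ is injective on them. This proves (a). $\square$

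**Example 1 (pairs do not suffice).** Three distinct lines in $k^2$ define three valuations with no common adapted basis.

**Example 2 (one well-order is needed).** Let $r\ge4$ and $S=\{x\in\mathbb Z^r:\sum x_i=0\}$. Let $V\subset k[S]$ consist of the Laurent polynomials whose coefficients sum to zero. Let $\nu_i$ be the largest exponent in a lexicographic order that compares $x_i$ first.

Put $u=(-1,\dots,-1,r-1)$. For $s=Nu$ with $N\ge0$, let $s'=(N+1)u$. For every other $s$, let $s'$ be a positive multiple of $u$ with $s'<_is$ for all $i<r$. The edges $\{s,s'\}$ form a spanning tree of $S$. So the binomials $z^s-z^{s'}$ form a basis of $V$, and it is adapted to $\nu_1,\dots,\nu_{r-1}$.

By symmetry, any $r-1$ of the valuations have a common adapted basis, and every $K_{ji}$ is the identity. By (1), an element $\theta$ of a basis adapted to all $r$ valuations would have the same value $s$ under each of them. Every exponent $x$ of $\theta$ would then satisfy $x_i\le s_i$ for all $i$, forcing $x=s$. But $V$ contains no nonzero monomial. So (b) and (c) hold, while (a) fails.

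**Example 3 (infinite families).** Let $V$ have basis $x,e_1,e_2,\dots$, and put $x_j=x+e_1+\dots+e_j$. Define a well-ordered valuation $\nu_j$ by the ordered adapted basis
$$e_{j+1}<e_{j+2}<\dots<x_j<e_1<\dots<e_j .$$
The basis $x_N,e_1,e_2,\dots$ is adapted to $\nu_1,\dots,\nu_N$. By (1), a basis adapted to all $\nu_j$ would contain a vector $\theta$ with $\nu_j(\theta)=\nu_j(x_j)$ for all $j$. Every $e_j$ would occur in $\theta$, which is impossible.

## 3. A root condition

In this section leaves may have any dimension. For valuations $\nu_1,\dots,\nu_r$ on $V$ and a tuple $a=(a_i)$ in the product of their targets, put
$$V(a)=\{f\in V:\nu_i(f)\le a_i\text{ for all }i\},\qquad N_i(a)=\{f\in V(a):\nu_i(f)<a_i\}.$$
The next lemma is a version, for arbitrary ordered sets, of the familiar regular-sequence criterion for a multigraded Rees module to be free.

**Lemma 4.** *Let $\mathcal N$ be a family of valuations on $V$ that is either proper, or finite with all members well-ordered. Suppose that every finite subfamily satisfies*
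$$N_j(a)\cap\sum_{i<j}N_i(a)=\sum_{i<j}\bigl(N_j(a)\cap N_i(a)\bigr)\qquad\text{for all }a,j.\tag{3}$$
*Then $\mathcal N$ has a common adapted basis.*

*Proof.* First take a finite family for which the subspaces $V(a)$ satisfy the descending chain condition. This holds if all members are well-ordered. Indeed, in a descending chain one can make the tuples $a$ weakly decreasing by taking successive componentwise minima, and then each individual sublevel space stabilizes.

For each $b$, choose a complement $Q_b$ to $\sum_iN_i(b)$ in $V(b)$. All nonzero elements of $Q_b$ have value tuple exactly $b$. Call a subspace *split* if it is the direct sum of those $Q_b$ that it contains. A directed union of split spaces $V(b)$ is split.

Suppose some $V(a)$ is not split, and choose it minimal. If some $\nu_i$ has no maximum on $V(a)$, then $V(a)$ is a directed union of smaller spaces $V(b)$, a contradiction. We may therefore assume that each $a_i$ is the maximum of $\nu_i$ on $V(a)$.

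Each $N_i=N_i(a)$ and each $N_i\cap N_j$ is then zero or a directed union of smaller spaces $V(b)$. So these spaces are split. Let $\Sigma_i=\{b:0\neq Q_b\subset N_i\}$. Suppose inductively that
$$\sum_{i<j}N_i=\bigoplus_{b\in\Sigma}Q_b,\qquad \Sigma=\bigcup_{i<j}\Sigma_i .$$
By (3), this space meets $N_j$ in $\bigoplus_{b\in\Sigma\cap\Sigma_j}Q_b$. Hence $\sum_{i\le j}N_i=\bigoplus_{b\in\Sigma\cup\Sigma_j}Q_b$. Adding $Q_a$ at the end shows that $V(a)$ is split, a contradiction.

Thus $V(a)=\bigoplus_{b\le a}Q_b$ for all $a$. A union of bases of the $Q_b$ is a common adapted basis.

Now let $\mathcal N$ be proper, as witnessed by a finite subfamily $\mathcal N_0$. The argument above applies to every finite subfamily containing $\mathcal N_0$. Exhaust $V$ by finite-dimensional joint sublevel spaces $U_1\subset U_2\subset\cdots$ of $\mathcal N_0$.

Each finite subfamily has a common adapted basis on $U_l$, so it cuts out at most $2^{\dim U_l}$ sublevel spaces there. Hence all of $\mathcal N$ cuts out only finitely many sublevel spaces in $U_l$, and these come from a finite subfamily. So $U_l$ has a basis $\Theta_l$ adapted to $\mathcal N$.

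The set $\Theta_{l+1}\cap U_l$ spans $U_l$. Replacing it by $\Theta_l$ preserves adaptedness, because each sublevel space of $U_{l+1}$ is spanned by its intersection with $U_l$ and by elements of $\Theta_{l+1}\setminus U_l$. We can therefore arrange $\Theta_l\subset\Theta_{l+1}$ and take the union. $\square$

Condition (3) is vacuous for two valuations, so the lemma recovers the common basis of [BG].

Return to the subspaces $V_m\subset F$. For a finite family of valuations on $F$, consider the following *root condition*.

> **(R)** Let $f\in V_1(a)$ and $f^m=h_1+\dots+h_s$ with $h_t\in V_m(ma)$. Then $f=f_1+\dots+f_s$ with $f_t\in V_1(a)$ such that, for all $i$ and $t$,
> $$\nu_i(h_t)<ma_i\ \Longrightarrow\ \nu_i(f_t)<a_i .$$

**Lemma 5.** *Condition (R) implies (3) for $V_1$. For two valuations with one-dimensional leaves, it implies $K_m(ma)=mK_1(a)$ whenever $K_1(a)$ is defined.*

*Proof.* Let $f\in N_j(a)$ and $f=\sum_{i<j}g_i$ with $g_i\in N_i(a)$. Apply (R) to $f^2=\sum_{i<j} fg_i$. The term $fg_i$ satisfies the strict inequality for both $\nu_i$ and $\nu_j$. Hence $f\in\sum_{i<j}(N_j(a)\cap N_i(a))$. The other inclusion in (3) is obvious.

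For the second statement, choose $f\in V_1$ with $\nu(f)=a$ and $\mu(f)=b=K_1(a)$. Then $f^m$ has values $(ma,mb)$. Suppose some $h_2\in V_m$ has $\nu(h_2)=ma$ and $\mu(h_2)<mb$. Scale it so that $h_1=f^m-h_2$ has $\nu(h_1)<ma$. By (R), $f=f_1+f_2$ with $\nu(f_1)<a$ and $\mu(f_2)<b$. Then $\nu(f_2)=a$, contradicting the minimality of $b$. $\square$

## 4. Proof of Theorem B

By Lemmas 4 and 5, the main task is to verify (R) for finite subfamilies of $\mathcal N$.

### Setting (I)

The argument is modelled on the fact that compatibly split ideals are radical [BK, §1.2]. Choose $q=p^e\ge m$ and put
$$f_t=\varphi^e(f^{q-m}h_t)\in V_1 .$$
Then $\sum f_t=\varphi^e(f^q)=f$, and
$$q\,\nu_i(f_t)\le(q-m)a_i+\nu_i(h_t).$$
This proves (R), and hence Theorem B in setting (I).

### Setting (II)

We use the injectivity theorem of Ambro and Fujino ([Am]; [Fu, Theorem 6.1]) in the following form.

**Injectivity theorem.** *Let $Y$ be smooth and projective over an algebraically closed field of characteristic zero. Let $\Xi$ be a $\mathbb Q$-divisor with coefficients in $[0,1]$ and simple normal crossing (snc) support. Let $M$ be a Cartier divisor with $M\sim_{\mathbb Q}K_Y+\Xi+H$, where $H$ is semiample. Suppose $\lambda H\sim_{\mathbb Q}T+T'$ for some rational $\lambda>0$, where $T,T'$ are effective Cartier divisors whose supports contain no log canonical centre of $(Y,\Xi)$. Then $H^q(Y,M)\to H^q(Y,M+T)$ is injective for all $q$.*

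The way we apply it follows Ambro's treatment of unions of log canonical centres [Am].

**Proposition 6.** *In setting (II), condition (R) holds for the valuations $\nu_i=-\operatorname{ord}_{F_i}$ of any lc places $F_1,\dots,F_r$.*

*Proof.* Fix $a\in\mathbb Z^r$ and $f,h_1,\dots,h_s$ as in (R). We may assume $f\ne0$.

*Step 1: a model.* Add the components of $\lfloor B\rfloor$ to the list of the $F_i$, allowing repetitions. Give them thresholds so large that the hypotheses of (R) still hold. Then the conditions along divisors of $X$ already confine $V_1(a)$ to a finite-dimensional space. So $V_1(a)$ is cut out by conditions
$$\operatorname{ord}_G\ge-d'_G\qquad(G\in\mathcal E_0),\qquad d'_G\in\mathbb Z,$$
where $\mathcal E_0$ consists of the prime divisors of $X$, the $F_i$, and finitely many other members of $\mathcal E$. Here $d'_G$ is the smallest of the bounds $d_G$ and $a_i$ imposed along $G$. In particular $\operatorname{ord}_Gh_t\ge-md'_G$.

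Put $g_t=h_t/f^m$, so that $\sum g_t=1$. Choose a projective log resolution $\pi:Y\to X$ on which every member of $\mathcal E_0$ is a divisor and
$$g=(1:g_1:\dots:g_s):Y\to\mathbb P^s$$
is a morphism. Write $K_Y+\Delta=\pi^*(K_X+B)$, and let $P=g^*\{x_0=0\}$. The components of $P$ are the prime divisors along which some $g_t$ has a pole. We may assume that $\operatorname{Supp}\Delta\cup\operatorname{Supp}P$ is snc.

Let $E$ be the sum of the components of $\Delta$ that have coefficient $1$ and are not contained in $P$. A *stratum* of $E$ is an irreducible component of an intersection of one or more components of $E$. We may also assume:

> $(\dagger)$ Every stratum $Z$ of $E$ lies in a component $E_l$ of $E$ with $g(E_l)=g(Z)$.

To arrange this, blow up the strict transforms of all strata in order of increasing dimension. This is the barycentric subdivision. It preserves the snc condition, and the new divisors have coefficient $1$ and do not lie over $P$. The components of the new $E$ correspond to the old strata and map onto them. Each new stratum corresponds to a chain of old strata and maps onto the smallest member of that chain. This gives $(\dagger)$.

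*Step 2: a space of multipliers.* For a small rational $\varepsilon>0$, put
$$L=\lceil\varepsilon P-\Delta\rceil+E,\qquad \Phi=\lceil\varepsilon P-\Delta\rceil-(\varepsilon P-\Delta).$$
The coefficients of $\Phi$ lie in $[0,1)$, and $\Phi$ has no component in common with $E$. Since $K_Y+\Delta\sim_{\mathbb Q}0$,
$$L\sim_{\mathbb Q}K_Y+E+\Phi+\varepsilon P.\tag{4}$$
Let $G$ be a prime divisor of $Y$, and let $\delta\le1$ be its coefficient in $\Delta$. Its coefficient in $L$ is

- $0$ if $\delta>0$;
- $0$ if $\delta=0$ and $G\not\subset P$;
- $1$ if $\delta=0$ and $G\subset P$;
- positive if $\delta<0$.

So the space $\Lambda=H^0(Y,L)\subset k(X)$ contains $1$, and its elements are regular along every $F_i$.

We claim that $f\Lambda\subset V_1(a)$. Each $G\in\mathcal E_0$ has $\delta\ge0$, since its log discrepancy is at most $1$. So an element of $\Lambda$ has at most a simple pole along $G$, and has none unless $G\subset P$. If $G\subset P$, then for some $t$
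$$m\operatorname{ord}_Gf>\operatorname{ord}_Gh_t\ge-md'_G .$$
Hence $\operatorname{ord}_Gf\ge-d'_G+1$, which proves the claim.

*Step 3: a sum formula.* Call a set $I$ of components of $E$ *closed* if $i\in I$ and $g(E_l)\subset g(E_i)$ imply $l\in I$. Unions and intersections of closed sets are closed. Put $E_I=\sum_{i\in I}E_i$ and $\Lambda_I=H^0(Y,L-E_I)$. We prove that
$$\Lambda_I+\Lambda_J=\Lambda_{I\cap J}\qquad\text{for closed }I,J.\tag{5}$$

Let $U=I\cup J$. If $g(E_U)=g(Y)$, then some component in $U$ maps onto $g(Y)$. In that case $I$ or $J$ contains all components, and (5) is trivial. So assume $g(E_U)\neq g(Y)$.

The log canonical centres of $(Y,E-E_U+\Phi)$ are the strata $Z$ of $E-E_U$. By the snc condition, such a $Z$ lies in no component of $E_U$. By $(\dagger)$, $g(Z)=g(E_l)$ for some $l\notin U$. Since $U$ is closed and $g(Z)$ is irreducible, $g(Z)\not\subset g(E_U)$.

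Choose a hypersurface in $\mathbb P^s$ that contains $g(E_U)$ but contains neither $g(Y)$ nor any of these $g(Z)$. Its pullback is $E_U+T'$ with $T'\ge0$. It is linearly equivalent to a positive multiple of $P$, and it contains none of the centres $Z$. By (4), the injectivity theorem applies with $M=L-E_U$, $\Xi=E-E_U+\Phi$ and $H=\varepsilon P$. Thus
$$H^1(Y,L-E_U)\to H^1(Y,L)$$
is injective. This map factors through $H^1(Y,L-E_I)$, so $H^1(Y,L-E_U)\to H^1(Y,L-E_I)$ is injective too.

If two components $E_i,E_j$ meet, a component of $E_i\cap E_j$ lies in no third component of $E$. By $(\dagger)$, one of $g(E_i),g(E_j)$ contains the other. Since $I$ and $J$ are closed, $E_{I\setminus J}$ and $E_{J\setminus I}$ are therefore disjoint. This gives an exact sequence
$$0\to\mathcal O(L-E_U)\to\mathcal O(L-E_I)\oplus\mathcal O(L-E_J)\to\mathcal O(L-E_{I\cap J})\to0 .$$
The first map is injective on $H^1$, so the second is surjective on $H^0$. This is (5).

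*Step 4: conclusion.* Let $I_t$ be the set of components of $E$ mapped into $\{x_t=0\}$. These are the components along which $g_t$ vanishes. Each $I_t$ is closed, and $\bigcap_tI_t=\emptyset$ because $\sum g_t=1$. By (5),
$$1=u_1+\dots+u_s\qquad\text{with }u_t\in\Lambda_{I_t}.$$
Put $f_t=fu_t$. By Step 2, $f_t\in V_1(a)$.

Suppose $\nu_i(h_t)<ma_i$. If $\nu_i(f)<a_i$, then $\nu_i(f_t)<a_i$ because $u_t$ is regular along $F_i$. If $\nu_i(f)=a_i$, then $g_1,\dots,g_s$ are all regular along $F_i$, and $g_t$ vanishes there. So $F_i$ is a component of $E$ belonging to $I_t$. Hence $u_t$ vanishes along $F_i$, and again $\nu_i(f_t)<a_i$. $\square$

**Lemma 7.** *In setting (II), every finite subfamily of $\mathcal N$ satisfies (R).*

*Proof.* Fix $a,f,h_t$. As in Step 1, add the components of $\lfloor B\rfloor$ to the family, with large thresholds. These new conditions alone cut out finite-dimensional spaces $U_1\subset V_1$ and $U_m\subset V_m$.

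Let $\nu_i=-v$ be a monomial member of the family. Choose bases of $U_1$ and $U_m$ on which $v$ is injective, and write their elements as quotients of power series. By Dickson's lemma, each of these series has finitely many componentwise minimal exponents.

On any finite subset of $\mathbb Z^n$, a total group order agrees with the order given by some primitive integral linear form $w$. Indeed, no nontrivial nonnegative rational combination of the positive differences vanishes, so they lie in an open half-space.

Apply this to a finite set containing $0$, the unit vectors, the minimal exponents above, the values of $v$ on the two bases, $-a_i$, and $-ma_i$. Then $w\in\mathbb Z_{>0}^n$, and $v_w=w\circ v$ on the basis elements. Since their values remain distinct and in the same order, $v_w=w\circ v$ on all of $U_1$ and $U_m$.

On $U_1$, the comparison of $\nu_i$ with $a_i$ is therefore the same as the comparison of $-v_w$ with $w(a_i)$. The same holds on $U_m$ with $ma_i$ and $mw(a_i)$. Replace each such pair $(\nu_i,a_i)$ by $(-v_w,w(a_i))$ and apply Proposition 6. The resulting $f_t$ lie in $U_1$, so they satisfy (R) for the original family. $\square$

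The family $\mathcal N$ is proper on $V_1$, as witnessed by the components of $\lfloor B\rfloor$. Lemmas 4, 5 and 7 now give the common adapted basis and the homogeneity.

Finally, every real valuation of log discrepancy zero is a quasi-monomial valuation $v_\alpha$ at a stratum of the coefficient-one divisor on a log resolution [BL, §2.2]. For nonzero rational $\alpha$, it is a multiple of the order along an lc place. The function $\alpha\mapsto v_\alpha(f)$ is continuous for each $f\neq0$. So the identities defining adaptedness extend to all $\alpha$. This completes the proof of Theorem B. $\square$

**Example 8 (Laurent charts).** Let $k$ be algebraically closed, of any characteristic. Take any nonempty collection of coordinate systems $z=(z_1,\dots,z_n)$ of a rational function field such that
$$\omega=\pm\, d\log z_1\wedge\dots\wedge d\log z_n$$
is the same form for all of them. Let $A$ be the intersection of their Laurent polynomial rings. Then $A$ has a basis adapted to the leading-exponent valuations of all charts and all total group orders.

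In characteristic $p$, let $\mathcal C$ be the Cartier operator and put $\varphi(h)=\mathcal C(h\omega)/\omega$. In every chart,
$$\varphi\Bigl(\sum c_az^a\Bigr)=\sum c_{pa}^{1/p}z^a .$$
So $\varphi$ preserves $A$ and satisfies the inequality in (I) for these valuations. The family is proper, as witnessed by $2n$ lexicographic orders in one chart that first compare $\pm a_i$.

In characteristic zero, compactify one torus to $X=(\mathbb P^1)^n$ with toric boundary $B$. The log discrepancy of $G$ is $1+\operatorname{ord}_G\omega$. Take $\mathcal E$ to be the set of all prime divisors of all the tori, and $d=0$. After inverting suitable coordinates, each leading-exponent valuation is a monomial lc valuation. So (II) applies.

For upper Laurent phenomenon algebras this conclusion is due to Fei [Fe].

## 5. Piecewise linearity

Call a function *sublinear* if it is subadditive and satisfies $f(ma)=mf(a)$ for integers $m\ge1$. The next lemma is a variant of Thurston's theorem on integer-valued norms [Th].

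**Lemma 9.** *Let $\tau$ be a relatively open rational polyhedral cone, and let $M\subset\mathbb Z^n$ be a lattice of full rank in its span. Let $f:\tau\cap M\to\mathbb Z$ be sublinear, with $f(a)\le c|a|$. Then $f$ is the maximum of finitely many linear forms $M\to\mathbb Z$.*

*Proof.* Fix $a\in\tau\cap M$. For $b\in M$, the integers $f(Na+b)-Nf(a)$ are defined and non-increasing for large $N$. They are bounded below, because
$$f(Na+b)+f(N_0a-b)\ge(N+N_0)f(a)$$
for a fixed large $N_0$. Let $f_0(b)$ be their eventual value. Then $f_0:M\to\mathbb Z$ is sublinear, $f_0\le f$ on $\tau\cap M$, and $f_0(b+a)=f_0(b)+f(a)$.

Let $e_1,\dots,e_d$ be a basis of $M$. Repeat the construction with $(f_{j-1},e_j)$ in place of $(f,a)$, obtaining sublinear functions $f_j\le f_{j-1}$ on $M$. Translation by $e_j$ changes $f_j$ by a constant, and all such identities are inherited at later steps. Thus $\ell=f_d$ is linear, $\ell\le f$ on $\tau\cap M$, and $\ell(a)=f(a)$.

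Let $a_1,\dots,a_s\in M$ generate the closure of $\tau$. By continuity, every linear $\ell\le f$ has $\ell(a_i)\le c|a_i|$. So the vectors $(\ell(a_i))_i\in\mathbb Z^s$, for integral $\ell\le f$, form a set that is bounded above. By Dickson's lemma, finitely many of them dominate all the others. The corresponding forms have maximum $f$. $\square$

**Proof of Theorem C.** We first record a standard fact. If a semigroup generates a lattice $M$, and $a\in M$ lies in the relative interior of its cone, then $Na$ belongs to the semigroup for all large $N$.

To see this, choose finitely many elements $a_i$ of the semigroup that generate $M$ and whose cone contains $a$ in its relative interior. Write $a=\sum n_ia_i$ and $qa=\sum p_ia_i$, with integers $n_i$ and positive integers $q,p_i$. For $N=lq+r$ with $0\le r<q$, the coefficients $lp_i+rn_i$ of $Na$ are positive once $l$ is large.

Let $\tau$ be a relatively open rational polyhedral cone whose rational points lie in $\mathbb Q_{>0}\Gamma$. Let $M$ be the lattice generated by $\Gamma\cap\tau$. By this fact,
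$$K(a)=K((N+1)a)-K(Na)\in\mathbb Z^n\qquad(a\in\tau\cap M,\ N\gg0).\tag{6}$$

Write $K=(K^1,\dots,K^n)$. If $K^1,\dots,K^{j-1}$ are linear on a convex cone, then lexicographic subadditivity shows that $K^j$ is sublinear there.

For part 2, apply Lemma 9 to $K^1$ on $\tau$. Subdivide $\tau$ along the hyperplanes where two of the resulting forms agree. Then $K^1$ is linear on each relatively open piece. Apply the lemma to $K^2$ on each piece, and continue. After $n$ steps we have the required finite partition.

For part 1, start with the interior of the cone spanned by $\Gamma$. Its rational points lie in $\mathbb Q_{>0}\Gamma$. Suppose $K^1,\dots,K^{j-1}$ are linear on an open convex subcone $O$. Use dyadic cubes on the boundary of $[-1,1]^n$ to decompose $O$, up to a null set, into countably many disjoint interiors of pointed rational polyhedral cones $\sigma$ with $\sigma\setminus0\subset O$.

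Sublinearity bounds $K^j$ on $\sigma$ in terms of its values at the generators, so $K^j(a)\le c_\sigma|a|$. By (6) and Lemma 9, $K^j$ has finitely many linear pieces on the interior of $\sigma$. Induction on $j$ gives the decomposition in part 1.

It remains to prove unimodularity. Suppose $K$ is given by a rational matrix $T$ on an open $n$-dimensional piece $\tau$. Since $K$ is injective, $T$ is invertible. The standard fact, applied to $\Gamma$ itself, shows as in (6) that $Ta\in\mathbb Z^n$ for all $a\in\tau\cap\mathbb Z^n$. These points generate $\mathbb Z^n$, so $T$ is integral. The same argument for $K^{-1}$ on the open cone $T\tau$ shows that $T^{-1}$ is integral. $\square$

**Proof of Corollary D.** Let $V_m=H^0(X,mD)$ and
$$\Gamma_\nu=\{0\}\cup\{(m,\nu(f)):0\neq f\in V_m\}.$$
The valuation $-\nu$ is a flag valuation on a resolution of $X$. By [LM, Lemma 2.2 and Theorem 2.3], $\Gamma_\nu$ generates $\mathbb Z^{n+1}$, and $\Delta_\nu$ is a compact convex body of volume $\operatorname{vol}(D)/n!$.

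Put $K(0)=0$ and $K(m,a)=(m,K_m(a))$. By Theorem B for the divisors $mD$, together with (1), these maps are homogeneous bijections satisfying the cocycle identity. Multiplying sections that attain the defining minima shows that $K$ is lexicographically subadditive. Boundedness of $\Delta_\mu$ gives $|K(m,a)|\le cm$.

Both parts of Theorem C therefore apply. The matrices preserve the coordinate $m$, so they act on the slice $m=1$ through $GL_n(\mathbb Z)\ltimes\mathbb Z^n$. The images of distinct open pieces are disjoint because $K$ is injective. They fill $\Delta_\mu$ up to measure zero because the two bodies have equal volume. For a rational polytope in the interior of $\Delta_\nu$, apply part 2 to the cones over the relative interiors of its faces.

If $\Delta_\nu$ is a rational polytope, apply part 2 to the cone over its interior. The closures of the images of the open pieces are finitely many rational polytopes in $\Delta_\mu$. Their union is closed and has full volume, so it equals $\Delta_\mu$. Being convex, $\Delta_\mu$ is a rational polytope. $\square$

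**Remark 10.** Some hypothesis is needed for piecewise linearity. An example in [BG] on $k[z_1,z_2]$ has
$$K(a_1,a_2)=\bigl(2a_2+(a_1\bmod2),\ \lfloor a_1/2\rfloor\bigr),$$
which is linear on no open cone.

Continuity can fail even under our hypotheses. Let $A\subset\mathbb F_p[z_1^{\pm1},z_2^{\pm1}]$ be spanned by $1$ and the elements $z^a+z^{-a}$ for $a\ne0$. It is preserved by the splitting of Example 8, so setting (I) applies. Take the two lexicographic valuations that read exponents as $(a_1,a_2)$ and as $(a_2,a_1)$. For $a_1>0$,
$$K(a_1,a_2)=\begin{cases}(a_2,a_1),&a_2\ge0,\\(-a_2,-a_1),&a_2<0.\end{cases}$$
This map is discontinuous along the ray $a_2=0$.

## References

[AB] P. Abramenko and K. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer, 2008.

[Am] F. Ambro, *Quasi-log varieties*, Proc. Steklov Inst. Math. 240 (2003).

[BCMN] L. Bossinger, M.-W. Cheung, T. Magee and A. Nájera Chávez, *Newton–Okounkov bodies and minimal models for cluster varieties*, arXiv:2305.04903.

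[BG] A. Berenstein and D. Grigoriev, *Valuations, bijections, and bases*, arXiv:2405.00470.

[BK] M. Brion and S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.

[BL] H. Blum and Y. Liu, *Valuative independence for Calabi–Yau varieties*, arXiv:2604.27890.

[CMMM] M.-W. Cheung, T. Magee, T. Mandel and G. Muller, *Valuative independence and cluster theta reciprocity*, preprint, 2025.

[EH] L. Escobar and M. Harada, *Wall-crossing for Newton–Okounkov bodies and the tropical Grassmannian*, arXiv:1912.04809.

[Fe] J. Fei, *Theta functions and intrinsic mirrors of Laurent phenomenon algebras*, arXiv:2611.32571.

[Fu] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. Res. Inst. Math. Sci. 47 (2011), 727–789.

[LM] R. Lazarsfeld and M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 783–835.

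[Ma] T. Mandel, *Tropical theta functions and log Calabi–Yau surfaces*, Selecta Math. 22 (2016).

[Th] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339.
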